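\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}

\begin{document}

\title[Reidemeister torsion and genus one knots]
{Reidemeister torsion, representations of bounded dimension and genus one fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the fibering criterion of Goda, Kitano and Morifuji for all knots of genus one, using only representations of dimension four. Such a knot is non-fibered if and only if its group has two $SU(2)$-representations whose tensor product has vanishing Reidemeister torsion. We also obtain a converse in dimension three and, under a condition on essential surfaces, in dimension two.
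\end{abstract}

\maketitle

\section{Introduction}

A fibered knot has a monic Alexander polynomial. Goda, Kitano and Morifuji \cite{GKM} extended this fact to the Reidemeister torsion, or twisted Alexander polynomial, of any representation of the knot group in $SL(2n,\F)$ (see also Cha \cite{C}). Friedl and Vidussi proved the converse \cite{FV2}, and even that every non-fibered knot has a representation with vanishing torsion \cite{FV3}. Their representations come from finite quotients supplied by residual properties of the group. Thus the dimension depends on the knot, and this is so already in their treatment of genus one \cite{FV1}. It is conjectured that dimension two is always enough, namely that a knot is fibered if all its nonabelian $SL(2,\C)$-representations have monic torsion (see \cite{KKM}, \cite{KMo2}, and \cite{DFJ} for a stronger form). This is known for 2-bridge knots \cite{KMo1} and for knots whose Alexander polynomial is non-monic and has a simple root \cite{KKM}. In both cases the Alexander polynomial itself already shows that the knot is not fibered.

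Our aim is to give a converse in a fixed dimension for all knots of genus one, including the infinitely many non-fibered ones whose Alexander polynomial is monic. We show that every non-fibered knot of genus one has irreducible representations $\rho$ and $\rho'$ in $SU(2)$ such that the torsion of the four-dimensional representation $\rho\otimes\rho'$ is zero. The same holds with $SL(2,\F_p)$ in place of $SU(2)$ for a set of primes of positive density. Adjoint representations, which have dimension three, also suffice if the sign and the degree of the torsion are taken into account. In dimension two we show that some torsion fails to be monic of degree two, provided that the $0$-surgery has no further incompressible surface in the complement of the capped Seifert surface. We do not settle the conjecture itself: that hypothesis remains in dimension two, and the method does not reach higher genus.

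Section 2 expresses the torsion in terms of a Seifert surface. The main theorem is proved in Section 3. The point is that a representation sending the longitude to $-1$ is rigid on a Seifert surface of genus one, while instanton homology forces it to have two different extensions over the complement of the surface. Section 4 deals with dimensions three and two, and Section 5 contains examples.

The gauge theory that we use is due to Kronheimer and Mrowka \cite{KM}, with the version for closed manifolds due to Baldwin and Sivek \cite{BS}. The idea of making the torsion vanish by comparing invariant vectors on the surface and on its complement comes from \cite{FV1} and \cite{FV3}. Agol and Dunfield \cite{AD}, who raised the question of bounded dimension for the Thurston norm, also made use of the manifold obtained by capping off a surface of genus one.

\section{Reidemeister torsion}

Let $K$ be a knot in $S^3$ with exterior $E$ and group $\pi K$, and let $\alpha:\pi K\to\langle t\rangle$ be the abelianization. For a field $\F$ and a representation $\rho:\pi K\to SL(n,\F)$, we write $\tau_\rho K\in\F(t)$ for the Reidemeister torsion of $E$ with coefficients in $\F(t)^n$ twisted by $\rho\otimes\alpha$. We put $\tau_\rho K=0$ if the twisted chain complex is not acyclic. The torsion agrees with Wada's twisted Alexander polynomial \cite{Wada}, \cite{Kitano}. It is well-defined up to a power of $t$, and up to sign if $n$ is odd. By \cite[Theorem 3.1]{GKM}, if $K$ is fibered and $n$ is even, then $\tau_\rho K$ is a quotient of monic polynomials.

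From now on $K$ has genus one. Its Alexander polynomial has the form
$$
\Delta_K(t)=at^2+(1-2a)t+a\qquad(a\in\Z).
$$
Let $\Sigma$ be a Seifert surface of genus one, and choose generators $x,y$ of $\pi_1\Sigma$ such that $[x,y]$ is the longitude $\lambda$. Let $M$ be $E$ cut along $\Sigma$. The two copies of $\Sigma$ in $\partial M$ give elements $x_\pm,y_\pm\in\pi_1M$ with
\begin{equation}\label{eq:long}
[x_+,y_+]=[x_-,y_-]=\lambda .
\end{equation}
Since $\chi(M)=-1$, a spine of $M$ gives a presentation
$$
\pi_1M=\langle u_1,\dots,u_{k+2}\mid r_1,\dots,r_k\rangle .
$$
We regard $x_\pm$ and $y_\pm$ as words in the $u_j$. If $h$ denotes the meridian, then $\pi K$ is the HNN extension
\begin{equation}\label{eq:hnn}
\pi K=\langle u_1,\dots,u_{k+2},h\mid r_1,\dots,r_k,\ hx_+h^{-1}=x_-,\ hy_+h^{-1}=y_-\rangle ,
\end{equation}
with $\alpha(u_j)=1$ and $\alpha(h)=t$. The 2-complex of this presentation is homotopy equivalent to $E$. The equivalence is simple by Waldhausen's theorem \cite{Wal}, so the presentation may be used to compute the torsion, as in \cite{GKM}.

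For a word $w$ in the $u_j$, let $D(w)$ be the row of $n\times n$ blocks $\rho(\partial w/\partial u_j)$, $1\le j\le k+2$. Consider the square matrices
$$
J_\rho=\begin{pmatrix}D(r_1)\\ \vdots\\ D(r_k)\\ D(x_+)\\ D(y_+)\end{pmatrix},
\qquad
A_\rho(t)=\begin{pmatrix}D(r_1)\\ \vdots\\ D(r_k)\\ t\rho(h)D(x_+)-D(x_-)\\ t\rho(h)D(y_+)-D(y_-)\end{pmatrix}.
$$
Wada's formula reads
\begin{equation}\label{eq:wada}
\tau_\rho K=\frac{\det A_\rho(t)}{\det(t\rho(h)-I)} .
\end{equation}

\begin{definition}
We put $c(\rho)=\det J_\rho$. It depends only on the conjugacy class of the restriction of $\rho$ to $\pi_1M$.
\end{definition}

The numerator of \eqref{eq:wada} has degree at most $2n$, and its coefficient of $t^{2n}$ is $c(\rho)$. The denominator is monic of degree $n$. Hence $c(\rho)$ is the leading coefficient of the torsion whenever it is nonzero. For the trivial one-dimensional representation, $J_\rho$ is the matrix $J_1$ of exponent sums of $r_1,\dots,r_k,x_+,y_+$, and $\det J_1=\pm a$.

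\begin{remark}\label{rem:cocycle}
A cocycle $z$ of the free group on the $u_j$ satisfies $z(w)=D(w)\mathbf z$, where $\mathbf z$ is the column of the $z(u_j)$. Therefore the kernel of $J_\rho$ is the space of cocycles of $\pi_1M$ which vanish on $x_+$ and $y_+$. Similarly the kernel of $A_\rho(t)$ is the space of cocycles of $\pi K$ with values in $\F(t)^n$ which vanish on $h$.
\end{remark}

\begin{lemma}\label{lem:zero}
If some vector in $\F^n$ is fixed by $\rho(x_+)$ and $\rho(y_+)$ but not by $\rho(\pi_1M)$, then $\tau_\rho K=0$.
\end{lemma}

\begin{proof}
With coefficients in $\F(t)^n$, the HNN extension \eqref{eq:hnn} gives an exact sequence
$$
H^0(\pi_1M)\longrightarrow H^0(\pi_1\Sigma)\longrightarrow H^1(\pi K).
$$
Since $\alpha$ is trivial on $\pi_1M$, the hypothesis says that the first space has smaller dimension than the second. Hence $H^1(\pi K)\ne0$. As $t\rho(h)-I$ is invertible, every class is represented by a cocycle vanishing on $h$. By Remark \ref{rem:cocycle} we get $\det A_\rho(t)=0$.
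\end{proof}

For any group $P$, the words $r_1,\dots,r_k,x_+,y_+$ define a map
$$
f_P:P^{k+2}\longrightarrow P^{k+2}.
$$
Its fiber over $(1,\dots,1,X,Y)$ is the set of homomorphisms $\pi_1M\to P$ which send $x_+$ to $X$ and $y_+$ to $Y$. The next lemma is a familiar argument in the spirit of Stallings \cite{St}.

\begin{lemma}\label{lem:two}
If $a$ is odd and $P$ is a finite $2$-group, then $f_P$ is bijective.
\end{lemma}

\begin{proof}
We use induction on the order of $P$. Let $Z$ be a central subgroup of order two. For $\mathbf u\in P^{k+2}$ and $\mathbf z\in Z^{k+2}$ we have $f_P(\mathbf u\mathbf z)=f_P(\mathbf u)\cdot J_1\mathbf z$. The matrix $J_1$ is invertible modulo $2$, and $f_{P/Z}$ is bijective. Hence $f_P$ is bijective.
\end{proof}

\section{Main theorem}

The tensor product of two representations in $SL(2,\F)$ takes values in $SL(4,\F)$, so the criterion of \cite{GKM} applies to it.

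\begin{theorem}\label{thm:main}
For a knot $K$ of genus one in $S^3$, the following are equivalent.
\begin{enumerate}
\item $K$ is fibered.
\item For every $\rho:\pi K\to SL(4,\C)$, the torsion $\tau_\rho K$ is a quotient of monic polynomials.
\item For all irreducible $\rho,\rho':\pi K\to SU(2)$, the torsion $\tau_{\rho\otimes\rho'}K$ is nonzero.
\end{enumerate}
\end{theorem}

We first recall what we need from gauge theory. Let $Y$ be the $0$-surgery on $K$, let $T\subset Y$ be the torus obtained by capping off $\Sigma$, and let $w$ be the line bundle dual to the core of the surgery. The instanton homology $I_*(Y)_w$, with complex coefficients, is the Morse homology of a Chern--Simons functional. The critical points are the conjugacy classes of representations $\rho:\pi K\to SU(2)$ with $\rho(\lambda)=-1$. Such a point is nondegenerate if $H^1(Y;\Ad\rho)=0$.

Following \cite[Section 7]{KM}, let $I_*(Y|T)_w$ be the simultaneous generalized eigenspace of the operators $\mu(T)$ and $\mu(\mathrm{pt})$ for the eigenvalues $(0,2)$. These operators have degrees $2$ and $4$ in a $\Z/8$-grading, so this space is isomorphic to the one for $(0,-2)$. Consequently, if there are exactly $N$ critical points and all are nondegenerate, then
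\begin{equation}\label{eq:morse}
\dim I_*(Y|T)_w\le N/2 .
\end{equation}

\begin{theorem}\label{thm:inst}
The group $I_*(Y|T)_w$ is nonzero. If it has dimension one, then $K$ is fibered.
\end{theorem}

This is a combination of known results. By Gabai \cite{G}, the manifold $Y$ is irreducible, and $K$ is fibered if $Y$ is. Nonvanishing is \cite[Theorem 7.21]{KM}. For an irreducible $Y$ with $H_2(Y)=\Z$ generated by a connected surface $T$ of minimal, positive genus, and $w\cdot T$ odd, the condition $\dim I_*(Y|T)_w=1$ implies that $Y$ fibers over the circle \cite[Section 2]{BS}. The last statement rests on \cite[Theorem 7.18]{KM}.

We identify $SU(2)$ with the unit quaternions and put $Q_8=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$. Any pair in $SU(2)$ or $SL(2,\C)$ with commutator $-1$ is conjugate in that group to $(\qi,\qj)$, and its centralizer is $\{\pm1\}$. Now put
$$
\R=\{\rho:\pi_1M\to SU(2)\mid \rho(x_+)=\qi,\ \rho(y_+)=\qj\}.
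$$
For $\rho\in\R$, equation \eqref{eq:long} shows that $\rho(x_-)$ and $\rho(y_-)$ also have commutator $-1$. Hence there is an element of $SU(2)$, unique up to sign, which conjugates $(\qi,\qj)$ to $(\rho(x_-),\rho(y_-))$. Taking it as $\rho(h)$, we see that \emph{every element of $\R$ has exactly two extensions to $\pi K$}. They are irreducible, and every critical point is represented by exactly one such extension. The same extension property holds with $SL(2,\C)$ in place of $SU(2)$.

\begin{proposition}\label{prop:key}
If $K$ is not fibered, then $\R$ has at least two elements.
\end{proposition}

\begin{proof}
The set $\R$ is nonempty by \eqref{eq:morse} and Theorem \ref{thm:inst}.

Suppose first that $a$ is even. Then $J_1$ has a kernel modulo $2$. Hence there is a nontrivial homomorphism $\varepsilon:\pi_1M\to\{\pm1\}$ with $\varepsilon(x_+)=\varepsilon(y_+)=1$. For $\rho\in\R$, the product $\varepsilon\rho$ is another element of $\R$.

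Suppose next that $a$ is odd. By Lemma \ref{lem:two}, there is a unique $\rho_0\in\R$ with image $Q_8$. We claim that both extensions of $\rho_0$ are nondegenerate. On $\pi_1M$, the representation $\Ad\rho_0$ is a sum of three characters with values $\pm1$. For each of them the matrix $J$ is integral and congruent to $J_1$ modulo $2$. Therefore $J_{\Ad\rho_0}$ is invertible.

Let $z$ be a cocycle of $\pi_1Y$ with values in $\Ad\rho_0$. All three characters are nontrivial on $\pi_1T=\langle x_+,y_+\rangle$, so $H^1(T;\Ad\rho_0)=0$. After subtracting a coboundary, we may assume that $z(x_+)=z(y_+)=0$. By Remark \ref{rem:cocycle}, $z$ then vanishes on $\pi_1M$. The last two relations in \eqref{eq:hnn} now say that $z(h)$ is fixed by $\Ad\rho_0(x_-)$ and $\Ad\rho_0(y_-)$. Since $\rho_0(x_-)$ and $\rho_0(y_-)$ generate $Q_8$, we get $z(h)=0$. This proves the claim.

If $\rho_0$ were the only element of $\R$, then \eqref{eq:morse} would apply with $N=2$, and $K$ would be fibered by Theorem \ref{thm:inst}.
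\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (1)$\Rightarrow$(2) is \cite[Theorem 3.1]{GKM}, and (2)$\Rightarrow$(3) is clear.

Assume that $K$ is not fibered. By Proposition \ref{prop:key} we can take distinct $\rho,\rho'\in\R$. Extend both to $\pi K$. A representation in $SL(2)$ is isomorphic to its dual, so $\rho\otimes\rho'$ is isomorphic to the action on $2\times2$ matrices given by
$$
g\cdot X=\rho(g)X\rho'(g)^{-1}.
$$
The identity matrix is fixed by $g$ exactly when $\rho(g)=\rho'(g)$. Thus it is fixed by $x_+$ and $y_+$, but not by $\pi_1M$. Lemma \ref{lem:zero} gives $\tau_{\rho\otimes\rho'}K=0$, so (3) fails.
\end{proof}

\begin{corollary}
Let $K$ be a non-fibered knot of genus one. For all primes $p$ in a set of positive density, there are representations $\rho,\rho':\pi K\to SL(2,\F_p)$ with $\tau_{\rho\otimes\rho'}K=0$.
\end{corollary}

\begin{proof}
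Consider pairs of representations of $\pi K$ in $SL(2)$ which agree on $x_+$ and $y_+$ but differ on some $u_j$. They form a constructible set defined over $\mathbb Q$. We have just found a complex point of this set, so it has a point over a number field $L$. The primes which split completely in $L$ have positive density. For all but finitely many of them, reduction gives a pair over $\F_p$ with the same property, and the last step of the previous proof applies.
\end{proof}

\begin{remark}
If $a$ is odd, in particular if $\Delta_K$ is monic of degree two, then we may take $\rho'=\rho_0$ in the proof of Theorem \ref{thm:main}. Its extensions have image in the binary octahedral group, which is the normalizer of $Q_8$.
\end{remark}

\begin{remark}
For a surface of genus $g\ge2$, the representations with $\lambda\mapsto-1$ form a moduli space of dimension $6g-6$. A representation of $\pi_1M$ then need not have conjugate restrictions to the two copies of $\Sigma$, and so need not extend to $\pi K$. This is why the argument is confined to genus one.
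\end{remark}

\section{Dimensions three and two}

In odd dimension, the sign of $c(\rho)$ depends on the presentation of $\pi_1M$. We therefore fix one presentation and use it for all representations. If $K$ is fibered, we may take $k=0$, $u_1=x_+$ and $u_2=y_+$, and then $c(\rho)=1$ for every $\rho$.

\begin{theorem}\label{thm:three}
Let $K$ be a non-fibered knot of genus one. For any choice of the presentation, the function $c(\Ad\rho)$ on the set of irreducible representations $\rho:\pi K\to SL(2,\C)$ is neither identically $1$ nor identically $-1$.
\end{theorem}

\begin{proof}
Suppose that $|a|\ge2$. Then $\Delta_K$ has a simple root $z^2$, because its discriminant is $1-4a\neq0$. By \cite[Theorem 1.1]{HPS}, the diagonal representation sending $h$ to $\mathrm{diag}(z,z^{-1})$ is a limit of irreducible representations $\rho$. It is trivial on $\pi_1M$, so $c(\Ad\rho)$ tends to $(\det J_1)^3=\pm a^3$.

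Suppose that $|a|\le1$, and consider $f=f_{SU(2)}$. This map acts on $H^3(SU(2)^{k+2})$ by the matrix $J_1$, so its degree is $\det J_1=\pm a$ (see \cite{GR}). Its fiber over $(1,\dots,1,\qi,\qj)$ is $\R$. When the tangent spaces are trivialized by right translations, the differential of $f$ at $\rho\in\R$ is $J_{\Ad\rho}$. If $c(\Ad\rho)$ were equal to the same nonzero number for all $\rho\in\R$, then all points of this fiber would be regular with the same local degree. Hence $\R$ would have $|a|\le1$ elements, contrary to Proposition \ref{prop:key}.
\end{proof}

Next we turn to dimension two. For a nonabelian $\rho:\pi K\to SL(2,\C)$, the torsion $\tau_\rho K$ is a polynomial, and it is monic of degree two if $K$ is fibered \cite{GKM}, \cite{KiM}. By \eqref{eq:wada}, being monic of degree two implies that $c(\rho)=1$.

\begin{theorem}\label{thm:two}
Let $K$ be a knot of genus one. Assume that every closed connected incompressible surface in $Y\setminus T$ is parallel to $T$. Then $K$ is fibered if and only if $\tau_\rho K$ is monic of degree two for every irreducible $\rho:\pi K\to SU(2)$.
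\end{theorem}

The hypothesis is used only to obtain the integrality needed in the following lemma.

\begin{lemma}\label{lem:adic}
Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_2$, with maximal ideal $\mathfrak m$. Let $\rho:\pi_1M\to SL(2,\mathcal O)$ be a representation with $\rho(\lambda)=-1$. If $c(\rho)\notin\mathfrak m$, then $a$ is odd and the image of $\rho$ has order $8$.
\end{lemma}

\begin{proof}
The elements $\rho(x_+)$ and $\rho(y_+)$ generate a copy $Q$ of $Q_8$. Since $Q$ is a $2$-group, it fixes a nonzero vector $v$ in $(\mathcal O/\mathfrak m)^2$. The cocycle $g\mapsto\rho(g)v-v$ vanishes on $x_+$ and $y_+$, and $J_\rho$ is invertible modulo $\mathfrak m$. By Remark \ref{rem:cocycle}, the whole group $\pi_1M$ fixes $v$. After a change of basis, $\rho$ is therefore upper triangular and unipotent modulo $\mathfrak m$. It follows that $c(\rho)\equiv(\det J_1)^2=a^2$ modulo $\mathfrak m$. Hence $a$ is odd.

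By Lemma \ref{lem:two}, there is a homomorphism $\rho':\pi_1M\to Q$ which agrees with $\rho$ on $x_+$ and $y_+$. For $s\ge1$, let $P_s$ be the group of matrices in $SL(2,\mathcal O/\mathfrak m^s)$ which are upper triangular and unipotent modulo $\mathfrak m$. This is a finite $2$-group, and the reductions of $\rho$ and $\rho'$ take values in it. They coincide because $f_{P_s}$ is injective. As $s$ is arbitrary, $\rho=\rho'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Assume that $K$ is not fibered. If $a$ is even, take any $\rho\in\R$. If $a$ is odd, take $\rho\in\R$ different from $\rho_0$, which is possible by Proposition \ref{prop:key}. In the latter case the image of $\rho$ is strictly larger than $Q_8$.

We claim that all traces of $\rho(\pi_1M)$ are algebraic integers. Otherwise the finitely generated field containing the matrix entries has a discrete valuation which is negative on some trace \cite{B}. Then $\pi_1M$ acts on the associated tree without inversions and without a global fixed point. Since $\rho(\lambda)=-1$, the action factors through the fundamental group of the manifold $\widehat M$ obtained by cutting $Y$ along $T$. The group of each boundary torus has finite image, and so fixes a vertex. By \cite[Proposition 2.3.1]{CS}, $\widehat M$ contains a closed incompressible surface which is not boundary parallel. This contradicts the hypothesis and proves the claim.

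Since $\rho$ is irreducible, it is conjugate to a representation over a number field $L$. Let $\mathcal O$ be the ring of integers in the completion of $L$ at a prime above $2$. A finitely generated subgroup of $SL(2)$ over this completion with integral traces preserves a lattice \cite{B}. Hence $\rho$ is conjugate into $SL(2,\mathcal O)$. By the choice of $\rho$ and Lemma \ref{lem:adic}, we have $c(\rho)\in\mathfrak m$. In particular $c(\rho)\ne1$, so the torsion of an extension of $\rho$ to $\pi K$ is not monic of degree two. The other implication was recalled above.
\end{proof}

\begin{remark}
Without the hypothesis on surfaces, the same proof works as soon as one representation $\pi_1M\to SL(2,\C)$, with $\lambda\mapsto-1$ and image of order greater than $8$, has algebraic traces which are integral at one prime above $2$. It then gives an irreducible $SL(2,\C)$-representation of $\pi K$ with $c\neq1$. We do not know whether every non-fibered knot of genus one has such a representation.
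\end{remark}

\section{Examples}

\begin{example}
For a 2-bridge knot of genus one, $\pi_1M$ is free on two generators $u$ and $v$, and
$$
x_+=u^mv,\quad y_+=v^n,\qquad x_-=u^m,\quad y_-=v^nu
$$
for some nonzero integers $m$ and $n$. Here $a=mn$. The set $\R$ consists of the solutions of $v^n=\qj$ and $u^m=\qi v^{-1}$, so it has $|mn|$ elements. It is a single point only for the trefoils and the figure eight knot.

For the knot $5_2$ we may take $(m,n)=(2,1)$. The two elements of $\R$ are given by
$$
\rho_\pm(u)=\pm\frac{1-\qk}{\sqrt2},\qquad\rho_\pm(v)=\qj .
$$
Since $c(\rho)=\det(I+\rho(u))$, we find
$$
c(\rho_\pm)=2\pm\sqrt2,\qquad c(\Ad\rho_\pm)=4,\qquad c(\rho_+\otimes\rho_-)=0 .
$$
The first two numbers lie in the prime above $2$, as Lemma \ref{lem:adic} predicts.
\end{example}

\begin{example}
Let $K$ be the $m$-twisted Whitehead double of a trefoil $C$. Let $\mu$ and $\ell$ be the meridian and the longitude of $C$. With a suitable choice of the clasp, $\pi_1M$ is the free product of $\pi C$ and an infinite cyclic group $\langle v\rangle$, and
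$$
x_+=\mu^m\ell v,\quad y_+=v,\qquad x_-=\mu^m\ell,\quad y_-=v\mu .
$$
We have $a=m$. An element of $\R$ sends $v$ to $\qj$, and it is determined by a representation of $\pi C$ with $\mu^m\ell\mapsto-\qk$. For one of the two trefoils, there is an irreducible representation of $\pi C$ with
$$
\mu\mapsto e^{\theta\qk},\qquad\ell\mapsto-e^{-6\theta\qk}
$$
whenever $\pi/6<|\theta|<5\pi/6$.

For $m=1$ we have $\Delta_K(t)=t^2-t+1$, which is monic of the correct degree. The abelian representation with $\mu\mapsto-\qk$ gives $\rho_0$. The irreducible one with $\theta=-\pi/2$ gives a second element $\rho$ of $\R$. Hence $\tau_{\rho\otimes\rho_0}K=0$.

For $m=0$ we have $\Delta_K(t)=1$. The values $\theta=\pi/4$ and $\theta=-3\pi/4$ give distinct elements $\rho$ and $\rho'$ of $\R$, and again $\tau_{\rho\otimes\rho'}K=0$.
\end{example}

\end{document}
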